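# Mumford relations in every rank, and a minimal set of relations in rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earl proved that the Mumford and dual Mumford relations are complete for stable bundles of rank three on a curve. Earl and Kirwan gave a complete set in every rank $n$, built from about $\frac23n^4$ Chern classes. We show that $\binom n2$ of these classes suffice, in any degree. In rank three we find a minimal complete set of relations for every genus $g\ge2$, and we settle a question from Earl's paper. The main tool is a formula expressing the grading of the cohomology of the stack of bundles as a Hecke correspondence.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$. Cohomology has rational coefficients. Let $\omega\in H^2(C)$ be the point class and $\gamma_1,\dots,\gamma_{2g}$ a symplectic basis of $H^1(C)$, with $\gamma_s\gamma_{s+g}=\omega$.

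Fix $n\ge2$ and $d\in\mathbb Z$, and put $\mu=d/n$. Let $B=\mathrm{Bun}_{n,d}$ be the stack of vector bundles of rank $n$ and degree $d$, with universal bundle $\mathcal E$. Write
$$c_k(\mathcal E)=a_k+\sum_s b_k^s\gamma_s+f_k\omega .$$
By Atiyah and Bott [AB], $R=H^*(B)$ is the free graded-commutative algebra on those of these classes that have positive degree, and it surjects onto the cohomology of the semistable locus. Put
$$I=\ker\big(R\to H^*(B^{ss})\big),\qquad \mathfrak m=R^{>0}.$$
A set of homogeneous relations is complete and minimal exactly when it maps to a basis of $I/\mathfrak mI$.

If $\gcd(n,d)=1$, setting $a_1=b_1^s=0$ gives the cohomology ring $R_0/I_0$ of the fixed-determinant moduli space $M_0(n,d)$. The pair $(R,I)$ is the tensor product of $(R_0,I_0)$ with $H^*(\mathrm{Bun}_{1,0})$ [LMP, §1.2]. Thus complete or minimal sets for $I$ give complete or minimal sets for $I_0$.

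For families of bundles $\mathcal F,\mathcal G$ on $C$, write
$$\mathcal K(\mathcal F,\mathcal G)=-R\,\mathrm{pr}_*\mathcal Hom(\mathcal F,\mathcal G),$$
where $\mathrm{pr}$ is the projection along $C$. Suppose that $\mathcal F$ is a family of semistable bundles of rank $r$ and degree $e>r\mu$. Then $\mathcal K(\mathcal F,\mathcal E)$ is a vector bundle over $B^{ss}$, of rank $N=rn(g-1)+ne-rd$. The Künneth components of its Chern classes $c_k$ with $k>N$ therefore lie in $I$.

### Previous results

- **Rank two.** Kirwan [K] proved Mumford's conjecture that the relations with $r=1$ are complete. Concise presentations are due to Baranovsky, King–Newstead, Siebert–Tian and Zagier [B, KN, ST, Z]. We claim no new presentation in this rank.
- **Rank three.** Earl [E, Theorem 1] proved that the relations with $r=1$, for $\mathcal E$ and $\mathcal E^\vee$ together and for all $k>N$, are complete. Daemi, Iida and Scaduto [DIS, §1] use this theorem and note that no description as concise as the rank two one is available.
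- **All ranks.** For $\gcd(n,d)=1$, Earl and Kirwan [EK, Theorem 2.1] proved that $I$ is generated by the slant products of $c_k(\mathcal K(\mathcal F,\mathcal E))$ with the homology of $\mathrm{Bun}^{ss}_{r,e}$, for
$$0<r<n,\qquad \mu<e/r<\mu+1,\qquad N<k<N+2nr .$$
This is the best general result known to me. For each $r$ it uses $r$ degrees, and $2nr-1$ Chern classes for each degree.

### New results

For $0<r<n$ put
$$e_r=\lfloor r\mu\rfloor+1,\qquad N_r=rn(g-1)+ne_r-rd,\qquad k_r=N_r-r^2(g-1).$$
A *test family* is a family $\mathcal F_r$ of semistable bundles of rank $r$ and degree $e_r$ that contains every stable bundle of this type, and is parametrized by a smooth connected projective variety $T_r$ of dimension $r^2(g-1)+1$. If $\gcd(r,e_r)=1$, the moduli space with a universal bundle is one. Test families always exist (Lemma 1), and we fix any choice of them. For $\alpha\in H^*(T_r)$ and $j\ge1$, define
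$$\tau_{r,j}(\alpha)=\int_{T_r}\alpha\; c_{N_r+j}\big(\mathcal K(\mathcal F_r,\mathcal E)\big)\in I .$$
This has degree $2(k_r+j-1)+\deg\alpha$. Define $\tau^\vee_{r,j}(\alpha)\in I$ by the same construction with $(\mathcal E,d)$ replaced by $(\mathcal E^\vee,-d)$.

**Theorem A.** *Let $n\ge2$ and $d$ be arbitrary, and let $\ell,\ell'\ge0$ satisfy $\ell+\ell'=n-1$. Then $I$ is generated by the classes*
$$\tau_{r,j}(\alpha)\ \ (1\le r\le\ell)\qquad\text{and}\qquad \tau^\vee_{r,j}(\alpha)\ \ (1\le r\le\ell'),\qquad\text{with }1\le j\le n-r .$$

For $\ell'=0$ and $\gcd(n,d)=1$ this is a subset of the Earl–Kirwan relations. The numbers of Chern classes used compare as follows.

| | $n=3$ | $n=4$ | $n=5$ | general $n$ |
|---|---|---|---|---|
| Earl–Kirwan | 27 | 106 | 290 | $\sum_{r<n} r(2nr-1)$ |
| Theorem A, $\ell'=0$ | 3 | 6 | 10 | $\binom n2$ |

The balanced choice $\ell,\ell'\le n/2$ is the direct generalization of Earl's theorem. It needs only test bundles of rank at most $n/2$, and it shows that $I$ is generated in degrees below $n^2(g-1)+4n$.

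The next theorem shows that the balanced form is sharp in large genus. Put
$$B_r=\mathrm{Bun}_{r,e_r}\times\mathrm{Bun}_{n-r,d-e_r},\qquad V_r=H^*(B_r)/\mathfrak mH^*(B_r),$$
where $R$ acts through the direct sum map. Explicitly, $V_r$ is obtained from the free algebra $H^*(B_r)$ by imposing the Künneth components of $c(F)c(G)=1+d\omega$ on the two universal bundles $F,G$.

**Theorem B.**

1. *There are natural maps $\Pi_r:V_r\to I/\mathfrak mI$ of degree $2k_r$. Their sum $\bigoplus_{r=1}^{n-1}V_r\to I/\mathfrak mI$ is surjective, and it is injective on $\bigoplus_rV_r^{\le2g-4}$.*
2. *If $\ell,\ell'\le n/2$ and $g\ge2n$, no Chern class can be dropped from Theorem A: omitting any one family $\tau_{r,j}$ or $\tau^\vee_{r,j}$ leaves an incomplete set.*

In rank three we determine $I/\mathfrak mI$ exactly. Twisting and dualizing reduce every degree prime to $3$ to $d=1$. Take normalized Poincaré bundles as the rank one test families. Let $\Lambda$ be the cohomology ring of the Jacobian and $\theta\in\Lambda^2$ the theta class. Let $\mathrm{Pr}=\bigoplus_{k\le g}\mathrm{Pr}^k$ be the primitive part of $\Lambda$.

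**Theorem C.** *Let $(n,d)=(3,1)$. The following relations, with $\alpha$ running through a homogeneous basis of the indicated space, form a minimal complete set.*

| relation | degree | space of $\alpha$ |
|---|---|---|
| $\tau^\vee_{1,1}(\alpha)$ | $4g-2+\deg\alpha$ | $\Lambda$ |
| $\tau^\vee_{1,2}(\alpha)$ | $4g+\deg\alpha$ | $\mathrm{Pr}\oplus\mathbb Q\theta$ |
| $\tau_{1,1}(\alpha)$ | $4g+\deg\alpha$ | $\Lambda^{\le2g-3}\oplus\theta^{g-2}\mathrm{Pr}^2$ |
| $\tau_{1,2}(\alpha)$ | $4g+2+\deg\alpha$ | $\mathrm{Pr}\oplus\mathbb Q\theta$ if $g\ge3$; $\ \Lambda^0$ if $g=2$ |

*In particular, the minimal number of relations among the Atiyah–Bott generators of $H^*(M_0(3,1))$ is $38$ for $g=2$, and is*
$$2\cdot4^g+2\binom{2g+1}{g}-2g\qquad\text{for }g\ge3 .$$

In the remark ending [E, §4], Earl suggested that the first two vanishing Chern classes of each kind generate $I_0$ as a module over
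$$S=\mathbb Q[a_2,a_3,f_2,f_3]\otimes\textstyle\bigwedge(b_2^1,\dots,b_2^{2g}).$$

**Corollary D.** *These relations generate $I_0$ as an ideal. For no $g\ge2$ do they generate it as an $S$-module.*

For $n\ge4$ we do not determine the full kernel in Theorem B(1).

The main step is Proposition 4: a class supported on sufficiently unstable bundles lies in $\mathfrak mI$. It follows from the Hecke formula of Proposition 3. The action of Hecke correspondences on tautological classes is a known tool, used for example in [HMMS] and [FYZ]. To my knowledge this formula and its application are new. The completeness theorems of [K], [E] and [EK] are not used.

## 2. Preliminaries

We use three standard facts.

**(F1)** The Harder–Narasimhan (HN) strata of $\mathrm{Bun}_{n,d}$ are smooth and their Gysin maps are injective. Restriction of cohomology to an open union of strata is surjective [AB, Theorem 7.14]. Injectivity holds because the Euler class of a bundle is not a zero divisor when a central $\mathbb G_m$ acts trivially on the base and with nonzero weights on the fibres [AB, Proposition 13.4].

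**(F2)** Consider the stack of exact sequences of vector bundles $0\to F\to E\to G\to0$, with $F$ and $G$ of types $(r,e)$ and $(r',e')$. It is a vector bundle stack over $\mathrm{Bun}_{r,e}\times\mathrm{Bun}_{r',e'}$ [GHS, §3]. Hence it is smooth, and the preimage of any open substack of this product has the same cohomology as that substack. By Riemann–Roch its dimension is
$$\dim\mathrm{Bun}_{r+r',e+e'}-\big(rr'(g-1)+r'e-re'\big).$$

**(F3)** For a smooth quotient stack $W$ of finite type, let $\mathsf H(W)\subset H^*(W)$ be the pure part, consisting in degree $k$ of the classes of weight $k$. Restriction to an open substack is surjective on $\mathsf H$. If $f:Y\to W$ is proper and representable and $Y$ is smooth, then
$$\mathsf H(Y)\xrightarrow{f_*}\mathsf H(W)\to\mathsf H(W\smallsetminus f(Y))\to0$$
is exact. For varieties this follows from [D, II 3.2.17 and III 8.2.8] by taking smooth compactifications. It passes to quotient stacks through the finite-dimensional approximations of [EG].

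**Lemma 1.** *Test families exist.*

*Proof.* Take the moduli space of parabolic bundles of type $(r,e_r)$ with a full flag at one point and small generic weights. It is smooth, connected and projective, and carries a universal family [MS, BY]. The underlying bundles are semistable, and every stable bundle occurs.

Intersect it with general very ample divisors until the dimension is $r^2(g-1)+1$. The result is smooth and connected by Bertini's theorem. It still meets the flag variety over each stable bundle, since the number of divisors equals the dimension of that flag variety. ∎

The next lemma is the usual Porteous-type formula. Such formulas are also central in [EK].

**Lemma 2.** *Let $\mathcal F$ and $\mathcal G$ be families of bundles parametrized by a smooth projective variety $T$ and a smooth quotient stack $W$ of finite type. Let $N$ be the rank of $\mathcal K(\mathcal F,\mathcal G)$. Let $\mathbb P\to T\times W$ parametrize lines in the spaces $\mathrm{Hom}(F,G)$, and put $\zeta=c_1(\mathcal O_{\mathbb P}(1))$. If $\mathbb P$ is smooth of dimension $\dim T+\dim W-N-1$, then the push-forward of $\alpha\zeta^{j-1}$ to $W$ is*
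$$\int_T\alpha\,c_{N+j}(\mathcal K(\mathcal F,\mathcal G))\qquad(\alpha\in H^*(T),\ j\ge1).$$

*Proof.* Represent $R\,\mathrm{pr}_*\mathcal Hom(\mathcal F,\mathcal G)$ by a complex of vector bundles $K^0\to K^1$. Then $\mathbb P$ is the zero locus of the induced section of $K^1(1)$ on $\mathbb P(K^0)$. By hypothesis its class is the Euler class of $K^1(1)$. Since $\zeta^{\operatorname{rk}K^0-1+i}$ pushes forward to $c_i(-K^0)$, the class $\zeta^{j-1}[\mathbb P]$ pushes forward to $c_{N+j}(K^1-K^0)$ on $T\times W$. ∎

## 3. The grading as a Hecke correspondence

Put $A=H^*(C)$ and $\kappa=(2g-2)\omega$. For a homogeneous class $y$, write $|y|=\frac12\deg y$. Let $D$ be the derivation of $A$ given by $D\gamma=|\gamma|\gamma$. On a tensor product with $A$, and on polynomials over it, let $D$ act on the factor $A$ only. Note that $\kappa$ annihilates the image of $D$.

Let $B'=\mathrm{Bun}_{n,d-1}$, with universal bundle $\mathcal E'$ and cohomology $R'$. Let $P$ be the stack of inclusions $E'\subset E$ with $E\in B$ and $E/E'$ of length one, supported at a point $x\in C$. It has maps
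$$p:P\to B,\qquad p':P\to B',\qquad x:P\to C.$$
Let $\mathcal L$ be the line bundle on $P$ with fibre $E/E'$, and put $z=c_1(\mathcal L)$.

The map $(p,x)$ is the projective bundle of one-dimensional quotients of $E_x$, with universal quotient $\mathcal L$. The map $(p',x)$ is the projective bundle of lines in $E'_x$, with universal line $\ker(E'_x\to E_x)\cong\mathcal L\otimes x^*K_C$. This line has first Chern class $w=z+\kappa$.

Define
$$\phi(X)=\sum_k(-1)^kc_k(\mathcal E)X^{n-k}\in(R\otimes A)[X],$$
and define $\psi\in(R'\otimes A)[X]$ in the same way from $\mathcal E'$. Then
$$H^*(P)=(R\otimes A)[X]/(\phi)=(R'\otimes A)[X]/(\psi),$$
with $X\mapsto z$ in the first description and $X\mapsto w$ in the second. We regard $\phi,\psi,D\phi,D\psi$ as polynomials over $H^*(P)$, always applying $D$ before pulling back.

Write $\psi_X=\partial\psi/\partial X$. The even derivation
$$\psi_X\,D-(D\psi)\,\partial_X$$
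of $(R'\otimes A)[X]$ kills $R'$ and $\psi$. It therefore induces an $R'$-linear derivation $\delta$ of $H^*(P)$, of degree $2n-2$.

**Proposition 3.** *For every homogeneous $y\in R$,*
$$p_*\big(z\,\delta(p^*y)\big)=|y|\,y .$$

*Proof.* Let $\Delta\subset P\times C$ be the graph of $x$. On $P\times C$ we have
$$[\mathcal E]-[\mathcal E']=[\mathcal L]-[\mathcal L(-\Delta)].\tag{1}$$
Over $H^*(P)$ we have $\phi=(X-z)h$, where $h$ is the corresponding polynomial of the bundle $\ker(E_x\to\mathcal L)$.

Let $\Phi$ and $\Psi$ be the pull-backs of $\phi$ and $\psi$ to $P\times C$ by $p\times\mathrm{id}$ and $p'\times\mathrm{id}$. By (1),
$$\Psi=\Phi\cdot\frac{X-z+\Delta}{X-z}=\Phi+\Delta h .$$
Restrict this identity to the graph, first directly and then after applying $D$ on the last factor $C$. The class $\Delta$ restricts to $-\kappa$. The Künneth decomposition of the diagonal shows that $D\Delta$ restricts to $(1-g)\omega=-\kappa/2$. Hence
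$$\psi=(X-w)h,\qquad D\psi=D\phi-\tfrac12\kappa h .$$

It follows that $\delta\gamma=h(w)D\gamma$ for $\gamma\in A$, and that $\delta w=-(D\phi)(w)+\frac12\kappa h(w)$. Put $v=w-\kappa/2=z+\kappa/2$. Since $\kappa$ annihilates the image of $D$, and $h(z)=\phi_X(z)$, we obtain
$$\delta\gamma=\phi_X(z)\,D\gamma,\qquad \delta v=-(D\phi)(z).\tag{2}$$

Both sides of the asserted formula are derivations of $R$, the left side by the projection formula. It therefore suffices to treat the generators
$$y=\int_C\mathrm{ch}_k(\mathcal E)\,\gamma,\qquad k\ge1,\quad\gamma\in A\text{ homogeneous},$$
for which $|y|=k-1+|\gamma|$. By (1),
$$\mathrm{ch}(\mathcal E)-\mathrm{ch}(\mathcal E')=e^z(1-e^{-\Delta})=e^v\Delta .$$
Thus $p^*y-\gamma v^{k-1}/(k-1)!$ comes from $R'$. By (2),
$$z\,\delta(p^*y)=\frac{z^k\phi_X(z)\,D\gamma-(k-1)\,z^{k-1}(D\phi)(z)\,\gamma}{(k-1)!}.$$
Here $v$ has been replaced by $z$, again because $\kappa$ annihilates the image of $D$.

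For $G\in(R\otimes A)[X]$, the class $(p,x)_*G(z)$ is the coefficient of $X^{-1}$ in $G/\phi$. Write $\mathrm{ch}_i=\mathrm{ch}_i(\mathcal E)$. From $\log(\phi/X^n)=-\sum_{i\ge1}(i-1)!\,\mathrm{ch}_iX^{-i}$ we get
$$\frac{\phi_X}{\phi}=\sum_{i\ge0}i!\,\mathrm{ch}_iX^{-i-1},\qquad \frac{D\phi}{\phi}=-\sum_{i\ge1}(i-1)!\,D(\mathrm{ch}_i)X^{-i}.$$
Therefore
$$p_*(z\,\delta p^*y)=\int_C\big(k\,\mathrm{ch}_k\,D\gamma+(k-1)D(\mathrm{ch}_k)\,\gamma\big)=\big(k|\gamma|+(k-1)(1-|\gamma|)\big)y=|y|\,y .\qquad∎$$

Define the *excess* of a sheaf by $\mathrm{ex}(F)=\deg F-\mu\operatorname{rk}F$. Call a subsheaf of $E\in B$ *destabilizing* if its excess is positive. Let $U\subset B$ be the locus of bundles all of whose subsheaves have excess at most $1$. It is an open union of finitely many HN strata. Put
$$\mathfrak d=\ker\big(R\to H^*(U)\big).$$

**Proposition 4.** $\mathfrak d\subset\mathfrak mI$.

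*Proof.* Let $Y=P\times_{B'}P$, the stack of diagrams $E_1\supset E'\subset E_2$. Let $q_1,q_2:Y\to P$ be the projections, and put $p_i=pq_i$.

The $R'$-module $H^*(P)$ is finite and free. The pairing $(u,u')\mapsto p'_*(uu')$ is perfect, by Poincaré duality on the fibres. Choose dual homogeneous bases, so that $u=\sum u_i\,p'_*(u_i^\vee u)$ for all $u$, and put
$$\xi=\sum_i q_1^*(z\,\delta u_i)\,q_2^*(u_i^\vee)\in H^{4n}(Y).$$
Since $\delta$ is $R'$-linear, base change gives $z\,\delta u=q_{1*}(\xi\,q_2^*u)$. By Proposition 3,
$$|y|\,y=p_{1*}(\xi\,p_2^*y)\qquad(y\in R\text{ homogeneous}).\tag{3}$$

The map $p_1$ is a composite of products with $C$ and projective bundles, of total relative dimension $2n$. So $H^*(Y)$ is a free $R$-module through $p_1^*$. It has a homogeneous basis $\xi_0,\xi_1,\dots$ in which $\xi_0$ has degree $4n$ and satisfies $p_{1*}\xi_0=1$, while all other $\xi_i$ have smaller degree. Hence
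$$\xi=c\,\xi_0+\sum_{i>0}p_1^*(m_i)\,\xi_i,\qquad c\in\mathbb Q,\quad m_i\in\mathfrak m .$$
Taking $y=1$ in (3) gives $c=0$. Thus
$$|y|\,y=\sum_{i>0}m_i\;p_{1*}(\xi_i\,p_2^*y).\tag{4}$$

Suppose that $E_1$ is semistable and $F\subset E_2$. Then $F\cap E'\subset E_1$, so $\mathrm{ex}(F)\le\mathrm{ex}(F\cap E')+1\le1$. This shows that $p_2$ maps $p_1^{-1}(B^{ss})$ into $U$.

If $y\in\mathfrak d$, each class $p_{1*}(\xi_i\,p_2^*y)$ therefore vanishes on $B^{ss}$, and so lies in $I$. A nonzero homogeneous $y\in\mathfrak d$ has $|y|>0$, so (4) gives $y\in\mathfrak mI$. ∎

## 4. Proof of Theorem A

Let $E\in U$. A destabilizing subsheaf of $E$ of rank $r$ has excess in $(0,1]$, so its degree is $e_r$. It is also saturated, since otherwise its saturation would have excess greater than $1$.

Let $\pi_r:Q_r\to U$ be the relative Quot scheme of subsheaves $F\subset E$ of type $(r,e_r)$. It is projective over $U$. By the preceding paragraph it is open in the stack of extensions over $B_r$. By (F2) it is smooth of dimension $\dim B-k_r$. The closed sets $Z_r=\pi_r(Q_r)$, for $0<r<n$, have union $U\smallsetminus B^{ss}$.

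For an open $W\subset U$, put $I(W)=\ker(R\to H^*(W))$. By (F1) and (F3), $\mathsf H(W)=R/I(W)$. Let $J_r$ be the ideal generated by the $\tau_{r,j}(\alpha)$ with $1\le j\le n-r$.

**Proposition 5.** *If $W\subset U$ is open and disjoint from $Z_1,\dots,Z_{r-1}$, then*
$$I(W\smallsetminus Z_r)\subset I(W)+J_r .$$

*Proof.* Put $Q=\pi_r^{-1}(W)$, which we may assume nonempty. By (F3) it suffices to show that $\pi_{r*}\mathsf H(Q)$ lies in the image of $J_r$.

*Step 1: comparison with the test family.* If $(F\subset E)\in Q$, then $F$ is stable. Indeed, a subsheaf of $F$ of smaller rank and no smaller slope would destabilize $E$, which the hypothesis on $W$ excludes. By (F2) we obtain a smooth map $Q\to M^s$ to the moduli space of stable bundles of type $(r,e_r)$.

Let $\mathbb P$ be as in Lemma 2 for $\mathcal F_r$ and $\mathcal E|_W$. The image of a nonzero map from a member of $\mathcal F_r$ to a bundle $E\in W$ has slope at least $e_r/r$, so it destabilizes $E$. It therefore has rank $r$. Hence the universal map $\mathcal F_r(-1)\to\mathcal E$ on $\mathbb P\times C$ is the inclusion of a subbundle.

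Two families of stable bundles with the same map to $M^s$ differ by a line bundle on the base. Consequently
$$\mathbb P=T_r^s\times_{M^s}Q,$$
where $T_r^s\subset T_r$ is the stable locus. The map $T_r^s\to M^s$ is proper and generically finite, of some degree $m>0$. So $\mathbb P$ is smooth of dimension
$$\dim B-k_r=\dim T_r+\dim W-N_r-1,$$
and the projection $\sigma:\mathbb P\to Q$ satisfies $\sigma_*\sigma^*=m$. Lemma 2 gives
$$\pi_{r*}\sigma_*(\alpha\zeta^{j-1})=\tau_{r,j}(\alpha)|_W .\tag{5}$$

*Step 2: a monic equation for $\zeta$.* The quotient $\mathcal E/\mathcal F_r(-1)$ is a vector bundle of rank $n-r$. Hence
$$\int_Cc_{n-r+1}\big(\mathcal E-\mathcal F_r(-1)\big)=0\quad\text{in }H^*(\mathbb P).$$
The left side is a polynomial in $\zeta$ over $H^*(T_r)\otimes R$, homogeneous of cohomological degree $2(n-r)$. To find the coefficient of $\zeta^{n-r}$, set all positive-degree classes of $H^*(T_r)\otimes R$ equal to zero. The integral of the total Chern class becomes
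$$\int_C\frac{1+d\omega}{(1-\zeta)^r+e_r\omega(1-\zeta)^{r-1}}=\frac{d}{(1-\zeta)^r}-\frac{e_r}{(1-\zeta)^{r+1}} .$$
The coefficient of $\zeta^{n-r}$ is
$$d\binom{n-1}{r-1}-e_r\binom nr=\binom nr(r\mu-e_r)\neq0 .$$
So $\zeta$ satisfies a monic equation of degree $n-r$ over $H^*(T_r)\otimes R$.

*Step 3: conclusion.* By (F1)–(F3), $H^*(B_r)$ surjects onto $\mathsf H(Q)$. Thus $\mathsf H(Q)$ is generated by the Künneth components of the Chern classes of $\mathcal E$ and of the universal subbundle.

For $u\in\mathsf H(Q)$, the class $\sigma^*u$ is therefore a polynomial in $\zeta$ over $H^*(T_r)\otimes R$. By Step 2 it is an $R$-linear combination of classes $\alpha\zeta^{j-1}$ with $j\le n-r$. By (5), $\pi_{r*}u=m^{-1}\pi_{r*}\sigma_*\sigma^*u$ lies in the image of $J_r$. ∎

A subbundle $F\subset E$ has the same excess as its annihilator in $E^\vee$, the latter measured with slope $-\mu$. So duality identifies the stacks $U$ for $d$ and $-d$, and exchanges $Z_r$ with $Z_{n-r}$.

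Starting from $U$, remove $Z_1,\dots,Z_\ell$ in turn, using Proposition 5. Then remove $Z_{n-1},\dots,Z_{n-\ell'}=Z_{\ell+1}$ in turn, using its dual. What remains is $B^{ss}$. If $J\subset I$ is the ideal generated by the relations in Theorem A, we obtain
$$I\subset\mathfrak d+J\subset\mathfrak mI+J$$
by Proposition 4. The graded Nakayama lemma gives $I=J$. ∎

## 5. Proof of Theorem B

### Part 1

Define $\Pi_r$ by the $R$-linear composite
$$H^*(B_r)\twoheadrightarrow\mathsf H(Q_r)\xrightarrow{\pi_{r*}}I/\mathfrak d\twoheadrightarrow I/\mathfrak mI .$$
The last map exists by Proposition 4. The sum of the $\Pi_r$ is surjective by (F3), applied to $\bigsqcup_rQ_r\to U$.

For injectivity, fix $r$ and put $\epsilon=e_r-r\mu\in(0,1]$. Let $B_r^\circ\subset B_r$ be the open substack of pairs $(F,G)$ such that:

- (a) every subsheaf of $F$ of rank less than $r$ has excess at most $0$;
- (b) every nonzero subsheaf of $G$ has excess at most $-\epsilon$.

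If (a) fails, $F$ has a subbundle $F'$ of rank $0<s<r$ with
$$r\deg F'-s\deg F=r\,\mathrm{ex}(F')-s\epsilon>-s .$$
By (F2), such bundles $F$ form a locus of codimension greater than $s(r-s)(g-2)$.

If (b) fails, put $r'=n-r$. Then $G$ has a subbundle $G'$ of rank $0<s<r'$ with
$$r'\deg G'-s\deg G=r'\,\mathrm{ex}(G')+s\epsilon>-(r'-s).$$
This locus has codimension greater than $s(r'-s)(g-2)$.

So the complement of $B_r^\circ$ has codimension at least $g-1$. Hence $H^*(B_r)\to H^*(B_r^\circ)$ is an isomorphism in degrees at most $2g-4$.

Let $E$ be an extension of $G$ by $F$, with $(F,G)\in B_r^\circ$. The excess of a subsheaf of $E$ is the sum of the excesses of its intersection with $F$ and of its image in $G$. By (a) and (b), $F$ is the only destabilizing subsheaf of $E$. These conditions also imply that $F$ and $G$ are stable.

The stack $S_r\subset Q_r$ of these extensions is therefore an open substack of an HN stratum. The set $W_r=B^{ss}\cup S_r$ is open in $U$, because its complement is
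$$\pi_r(Q_r\smallsetminus S_r)\cup\bigcup_{s\ne r}Z_s .$$
The Gysin map $H^*(B_r^\circ)=H^*(S_r)\to H^*(W_r)$ is injective by the criterion in (F1), applied to the scalar automorphisms of $F$.

For $y\in I$, the class $y|_{W_r}$ is thus the Gysin image of a unique class $\rho_r(y)\in H^*(B_r^\circ)$. The $R$-linear map $\rho_r$ induces
$$\bar\rho_r:I/\mathfrak mI\to V_r/V_r^{>2g-4}.$$
By construction, $\bar\rho_r\Pi_s=0$ for $s\ne r$, and $\bar\rho_r\Pi_r$ is the quotient map. This proves part 1.

### Part 2

By duality it suffices to treat $\tau_{r,j}$ with $r\le\ell$. Define a graded algebra homomorphism $\lambda:V_r\to\mathbb Q[\zeta]/(\zeta^{n-r})$ by
$$c(F)\mapsto c_F:=(1-\zeta)^r+e_r\omega(1-\zeta)^{r-1},\qquad c(G)\mapsto(1+d\omega)/c_F .$$
This is well defined: the degree $2k$ part of the last expression is divisible by $\zeta^{k-1}$, so it vanishes for $k>n-r$. Since $g\ge2n$, the map $\lambda$ kills $V_r^{>2g-4}$. We evaluate $\lambda\bar\rho_r$ on each family in Theorem A.

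*The families $\tau_{s,i}$ with $s<r$, and $\tau^\vee_{s,i}$ with $s\le\ell'$.* A nonzero map from a test bundle to $E$, respectively to $E^\vee$, would give a destabilizing subsheaf of $E$ of rank less than $r$, respectively at least $n-\ell'>r$. There is no such subsheaf for $E\in W_r$. So these relations vanish on $W_r$.

*The families $\tau_{s,i}$ with $r<s\le\ell$.* Here $r+s<n$, so
$$k_s-k_r>(s-r)(n-s-r)(g-1)-n\ge g-1-n\ge n-r .$$
These relations have degree at least $2k_s$, so $\lambda\bar\rho_r$ kills them.

*The families $\tau_{r,i}$.* By (5), $\rho_r(\tau_{r,i}(\alpha))=\sigma_*(\alpha\zeta^{i-1})$. The map $\sigma$ is a base change of $T_r^s\times B\mathbb G_m\to\mathrm{Bun}^s_{r,e_r}$. So this class is pulled back from a pure class on $\mathrm{Bun}^s_{r,e_r}$, which extends to $\mathrm{Bun}_{r,e_r}$.

On $H^*(\mathrm{Bun}_{r,e_r})$, the map $\lambda$ is restriction to the family $F_0\otimes\mathcal O(-1)$ over $B\mathbb G_m$, for any $F_0$. Choose a stable $F_0$ over which $T_r^s\to M^s$ is étale. This gives
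$$\lambda\bar\rho_r(\tau_{r,i}(\alpha))=m\,\alpha_0\,\zeta^{i-1},$$
where $\alpha_0$ is the degree zero part of $\alpha$.

The coefficient of $\zeta^{j-1}$ in $\lambda\bar\rho_r$ is therefore a linear functional on $I/\mathfrak mI$ that is nonzero on $\tau_{r,j}(1)$ and zero on every other listed family. ∎

## 6. Proof of Theorem C

Now $(n,d)=(3,1)$, so $e_1=e_2=1$, $k_1=2g$ and $k_2=2g-1$.

### The algebras $V_1$ and $V_2$

Write the first Chern class of the universal line bundle on $B_1\times C$ as
$$t+\beta+\omega,\qquad \beta=\sum_s\theta_s\gamma_s,\qquad\beta^2=-2\theta\omega,$$
where the $\theta_s$ form a basis of $\Lambda^1$.

The equation $c(F)c(G)=1+\omega$ determines $c_1(G)$ and $c_2(G)$. It leaves the single condition $c_1(F)^3=\omega\,c_1(F)^2$, whose Künneth components are
$$t^3=0,\qquad t^2\theta_s=0,\qquad t^2=3t\theta .$$
The first follows from the other two. Hence
$$V_1=\Lambda[t]/(t^2-3t\theta,\ t\theta\Lambda^1)=\Lambda\oplus t\cdot(\Lambda/\theta\Lambda^{>0})\cong\Lambda\oplus t\,(\mathrm{Pr}\oplus\mathbb Q\theta),\tag{6}$$
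where the last step is the Lefschetz decomposition.

Dualizing gives the same description of $V_2$, with $t^2=6t\theta$ in place of $t^2=3t\theta$. Both algebras vanish above degree $\max(2g,g+2,4)=2g$. By (5) and its dual, with $\zeta=-t$,
$$\Pi_1(\alpha(-t)^{j-1})=\tau_{1,j}(\alpha),\qquad\Pi_2(\alpha(-t)^{j-1})=\tau^\vee_{1,j}(\alpha).\tag{7}$$

### The kernel of $\Pi_1+\Pi_2$

The stack $U$ consists of the bundles whose HN slopes lie in $[0,1]$. It has two unstable strata, with slopes $(1,0,0)$ and $(\frac12,\frac12,0)$.

The stack $Q_1$ parametrizes extensions of a semistable bundle $G$ of type $(2,0)$ by a line bundle $L$ of degree $1$. It maps isomorphically onto the first stratum, which is $Z_1$.

The stack $Q_2$ parametrizes extensions of a line bundle of degree $0$ by a bundle $F$ of type $(2,1)$ that has no line subbundle of degree at least $2$.

The loci of $B_1$ and $B_2$ excluded here have codimensions $g+1$ and $g+2$. By (F1) and (F2), the maps $H^*(B_r)\to H^*(Q_r)$ are surjective, with kernels in degrees greater than $2g$. Thus
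$$H^*(Q_r)/\mathfrak mH^*(Q_r)=V_r\qquad(r=1,2).$$

Let $Q_{12}$ be the stack of flags $L\subset F\subset E$ whose successive quotients are line bundles of degrees $1,0,0$. It has proper maps $\iota_r:Q_{12}\to Q_r$. The map $\iota_2$ is the closed embedding, of codimension $g$, of the locus where $F$ is unstable. Its complement is $\pi_2^{-1}(U\smallsetminus Z_1)$, and maps isomorphically onto the second stratum.

We claim that
$$H^*(Q_{12})\xrightarrow{(\iota_{1*},-\iota_{2*})}H^*(Q_1)\oplus H^*(Q_2)\xrightarrow{\pi_{1*}+\pi_{2*}}I/\mathfrak d\to0$$
is exact. The composite is zero, and the last map is onto by (F3). Suppose that $\pi_{1*}u_1+\pi_{2*}u_2=0$. Restricting to $U\smallsetminus Z_1$ and using (F1) shows that $u_2$ vanishes off $Q_{12}$. So $u_2=-\iota_{2*}u$ for some $u$. Then $\pi_{1*}(u_1-\iota_{1*}u)=0$, and (F1) gives $u_1=\iota_{1*}u$. This proves the claim.

Reducing modulo $\mathfrak m$ and using Proposition 4, we get an exact sequence
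$$H^*(Q_{12})\to V_1\oplus V_2\to I/\mathfrak mI\to0 .\tag{8}$$
Here $H^k(Q_{12})$ maps to $V_1^{k+2g-2}\oplus V_2^{k+2g}$. Let $\mathfrak k\subset V_1$ be the image of $\iota_{1*}$. It is an ideal, by the projection formula.

### Computation of $\mathfrak k$

The fibre of $\iota_1$ parametrizes nonzero maps $L'\to G=E/L$, up to scalars, with $L'\in\mathrm{Pic}^0$. Every such map is the inclusion of a subbundle, because $G$ is semistable of degree $0$. The stack $Q_{12}$ is smooth of dimension $\dim Q_1-(g-1)$. So Lemma 2 applies, with $N=2g-2$:
$$\iota_{1*}\alpha=\int_{\mathrm{Pic}^0}\alpha\,c_{2g-1}(\mathcal K(L',G)),\qquad\alpha\in H^*(\mathrm{Pic}^0).\tag{9}$$

Write $c_1(L')=\beta'=\sum\theta'_s\gamma_s$ for the normalized Poincaré bundle. For a class $b$ of this form, put $\Theta(b)=-\frac12\int_Cb^2$, so that $\Theta(\beta)=\theta$.

Over $V_1$ we have $\mathrm{ch}(E)=3+\omega$. Grothendieck–Riemann–Roch gives
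$$\mathrm{ch}\,\mathcal K(L',E)=3g-4+3\Theta(\beta'),\qquad \mathrm{ch}\,\mathcal K(L',L)=e^t\big(g-2+\Theta(\beta-\beta')\big).$$
Pass to Chern classes using $\log c=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k$, and complete the square:
$$\begin{aligned}c(\mathcal K(L',G))&=(1+t)^{2-g}\exp\Big(3\Theta(\beta')-\frac{\Theta(\beta-\beta')}{1+t}\Big)\\&=(1+t)^{2-g}\exp\Big(\frac{2+3t}{1+t}\,\Theta\Big(\beta'+\frac{\beta}{2+3t}\Big)-\frac{3\theta}{2+3t}\Big).\end{aligned}$$
Integration over $\mathrm{Pic}^0$ extracts the top coefficient in the odd variables $\theta'_s$. It is invariant under translation of these variables, and $\int e^{c\,\Theta(\beta')}=c^g$. Therefore
$$\int_{\mathrm{Pic}^0}c(\mathcal K(L',G))=\Gamma,\qquad\int_{\mathrm{Pic}^0}\theta'_s\,c(\mathcal K(L',G))=-\frac{\theta_s\Gamma}{2+3t},$$
where
$$\Gamma=(1+t)^{2-2g}(2+3t)^g\exp\Big(\frac{-3\theta}{2+3t}\Big).$$

Let $\Gamma_0$ and $\Gamma_1$ be the components of cohomological degree $2g-2$ of $\Gamma$ and of $\Gamma/(2+3t)$. The space $H^1(Q_{12})$ is spanned by $H^1(Q_1)$ and the $\theta'_s$. By (9), $\mathfrak k$ vanishes below degree $2g-2$, and
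$$\mathfrak k^{2g-2}=\mathbb Q\,\Gamma_0,\qquad\mathfrak k^{2g-1}=\Lambda^1\Gamma_0+\Lambda^1\Gamma_1 .$$
Modulo $t$, the class $\Gamma_0$ equals $2(-3\theta)^{g-1}/(g-1)!$, which is nonzero.

*The case $g\ge3$.* By (6), $t^i\theta^{g-1-i}\theta_s=0$ for $1\le i\le g-1$. So $\mathfrak k^{2g-1}=\theta^{g-1}\Lambda^1=\Lambda^{2g-1}$. Since $\mathfrak k$ is an ideal, it also contains $\Lambda^{2g}$, which is all of $V_1^{2g}$. A complement to $\mathfrak k$ in $V_1$ is therefore
$$\Lambda^{\le2g-3}\oplus\theta^{g-2}\mathrm{Pr}^2\oplus t\,(\mathrm{Pr}\oplus\mathbb Q\theta).$$

*The case $g=2$.* Here $\Gamma_0=4t-6\theta$ and $\Gamma_1=-t-3\theta$. So $\mathfrak k$ contains $t\Lambda^1\oplus\theta\Lambda^1=V_1^3$, and hence also $V_1^4=\Lambda^1V_1^3$. A complement to $\mathfrak k$ is
$$\Lambda^{\le1}\oplus\mathrm{Pr}^2\oplus\mathbb Qt .$$

### Conclusion

The image of the first map in (8) projects isomorphically onto $\mathfrak k$. Indeed, $1\in H^0(Q_{12})$ has nonzero first component $\Gamma_0$, and classes of positive degree have second component in $V_2^{>2g}=0$.

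So the direct sum of $V_2$ and a complement to $\mathfrak k$ in $V_1$ maps isomorphically onto $I/\mathfrak mI$. By (6) and (7), this is the list in Theorem C.

Finally, $\dim\mathrm{Pr}=\binom{2g}{g}+\binom{2g}{g-1}=\binom{2g+1}{g}$, so $\dim V_r=4^g+\binom{2g+1}{g}+1$. The dimension of $\mathfrak k$ is $2g+2$ for $g\ge3$ and $16$ for $g=2$. This gives the stated counts. ∎

**Example.** For $g=2$ there are $1,4,8,12,13$ minimal relations in degrees $6,\dots,10$. The Hilbert series of $R_0$ begins $1+q^2+4q^3+3q^4$. So a free $R_0$-module on these relations has dimensions $1,4,9,20,40$ in those degrees. These agree with the dimensions of $I_0$ given by the Poincaré series in [E, §4].

## 7. Proof of Corollary D

By Serre duality, Earl's proposed relations amount to the four families $\tau_{1,j}$ and $\tau^\vee_{1,j}$ with $j=1,2$. They generate the ideal by Theorem A with $\ell=\ell'=1$. All of them have degree at most $6g+2$.

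Consider the quotient map
$$R_0\to R_0/S^{>0}R_0=\textstyle\bigwedge(b_3^1,\dots,b_3^{2g}).$$
If these relations generated $I_0$ over $S$, the image of $I_0$ would vanish above degree $6g+2$. That image is an ideal. A nonzero ideal of this exterior algebra contains the top class, whose degree is $10g>6g+2$. It therefore suffices to show that the image is nonzero.

Set also $b_3^s=0$ for $s>g$, and put $\beta_3=\sum_{s\le g}b_3^s\gamma_s$. Then $\beta_3^2=0$ and $\mathrm{ch}(\mathcal E)=3+\omega+\frac12\beta_3$. Grothendieck–Riemann–Roch gives
$$c(\mathcal K(\mathcal F_1,\mathcal E))=\exp(3\theta+\eta),\qquad\eta=\int_C\beta\beta_3=\sum_{s\le g}\pm\,\theta_{s+g}\,b_3^s .$$
The part of $c_{3g}$ that has degree $g$ in the variables $b_3^s$ is $\eta^g/g!$. Since $N_1+1=3g$, the relation $\tau_{1,1}(\theta_1\cdots\theta_g)$ maps to $\pm b_3^1\cdots b_3^g\ne0$. ∎

**Remark.** Earl's suggestion was modelled on [E2, Theorem 4]. That theorem states that in rank two the first vanishing Chern class generates $I_0$ over $\mathbb Q[a_2,f_2]$. It too holds only as a statement about ideals. The product $b_2^1\cdots b_2^{2g}$ has degree $6g>6g-6$, so it is a relation. It does not lie in $(a_2,f_2)R_0$, whereas the proposed generators have degree at most $4g$.
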